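# Anomalies of the 1D Anderson Model at All Rational Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian map of the 1D Anderson model is used to study the inverse localization length to all orders in a weak disorder. For every sub-Gaussian distribution of the site energies, we prove that an energy inside the band is anomalous exactly when its wave number is a rational multiple of $\pi$. This establishes a conjecture of Derrida and Gardner. The order and line shape of every anomaly away from the band center are found explicitly for generic, box, symmetric binary and Gaussian disorder. We also prove that the standard perturbation series diverges at almost every energy, and determine the exponent of its factorial growth.

## I. Introduction

Izrailev, Ruffo and Tessieri [1] obtained the anomalous localization length at the center and at the edge of the band from the invariant measure of a noisy circle map. They saw numerically that this measure is also modulated at the other rational energies, and noted that there the modulation does not affect the localization length to lowest order. Here we show that every rational energy does affect it at a higher order, and we compute the effect.

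The model is

$$\psi_{n+1}+\psi_{n-1}=(E+\sigma v_n)\psi_n,\qquad E=2\cos\mu,\quad 0<\mu<\pi. \tag{1}$$

The $v_n$ are independent and identically distributed, with $\langle v\rangle=0$ and $\langle v^2\rangle=1$. We assume that they are sub-Gaussian, that is, $\langle e^{cv^2}\rangle<\infty$ for some $c>0$. No density is required, and every bounded distribution is allowed. The cumulants $\kappa_j$ are defined by

$$M(\xi)=\langle e^{\xi v}\rangle,\qquad K(\xi)=\ln M(\xi)=\sum_{j\ge2}\kappa_j\frac{\xi^j}{j!}.$$

We write the map of [1] in complex form. Put

$$u_n=e^{i\mu}\psi_n-\psi_{n-1}=r_ne^{i\theta_n},\qquad z_n=e^{-2i\theta_n},$$

$$\omega=e^{-2i\mu},\qquad \tau=\frac{\sigma}{2\sin\mu},\qquad t=-i\tau .$$

Since $\psi_n=(u_n-\bar u_n)/(2i\sin\mu)$, Eq. (1) becomes $u_{n+1}=e^{i\mu}u_n[1+tv_n(1-z_n)]$. Therefore

$$z_{n+1}=\omega\,g_{tv_n}(z_n),\qquad g_s(z)=\frac{z+s(1-z)}{1+s(1-z)}. \tag{2}$$

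For $\sigma>0$ this circle map has a unique invariant measure $\rho$, and Furstenberg's formula [2] gives the localization length $l$:

$$l^{-1}=\operatorname{Re}\Omega,\qquad \Omega=\big\langle\ln[1+tv(1-z)]\big\rangle . \tag{3}$$

In the average, $z$ has distribution $\rho$ and is independent of $v$. The problem is thus to find the harmonics $I_m=\langle z^m\rangle$. We use $\mu$ and $\tau$ as independent variables.

## II. Weak disorder

The Thouless formula [3,4] reads $l^{-1}\simeq\tau^2/2$. Kappus and Wegner [5] explained its failure at $E=0$. Derrida and Gardner [6] found a weaker anomaly at $E=1$, governed by the third moment of the disorder, and conjectured that anomalies occur at all $\mu=\pi p/q$ (see also [7,8]). Bovier and Klein [9] constructed modified formal expansions near these energies and placed the anomaly of the invariant measure at order $q-2$. The existence of asymptotic series at a fixed rational energy was proved by Campanino and Klein [10] under a regularity condition on the disorder, and by Sadel and Schulz-Baldes [11] for bounded disorder.

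To our knowledge, these works neither evaluate the anomalous term of $l^{-1}$ for general $q$ nor show that it is present for every distribution. The latter does not follow from power counting: we shall see that the expected term vanishes for Gaussian disorder at every $q\ge3$.

Call $\mu_0$ *regular* if for every $N$ there is a polynomial $P_N$ such that

$$l^{-1}=P_N(\mu-\mu_0,\tau)+O\big((|\mu-\mu_0|+\tau)^N\big),$$

and *anomalous* otherwise. Fractions $p/q$ are always in lowest terms. We prove three statements.

1. **The point $\mu_0\in(0,\pi)$ is anomalous if and only if $\mu_0/\pi$ is rational.**
2. **At $\mu_0=\pi p/q$ with $q\ge3$, the anomaly has order $\sigma^{2q-2}$ if $\kappa_q\ne0$, order $\sigma^{2q}$ if $\kappa_q=0\neq\kappa_{q+1}$, and order $\sigma^{4q-6}$ for Gaussian disorder.** The line shapes are Eqs. (16), (17) and (23).
3. **At almost every energy the standard series diverges, with $n$-th coefficient of size $(n!)^{3/2+o(1)}$ along a subsequence.** The precise statement is Eq. (24).

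### A. The standard series

The maps $g_s$ satisfy $1/(1-g_s)=1/(1-z)+s$. They are therefore the flow of $X=(1-z)^2\partial_z$, where

$$Xz^m=m(z^{m-1}-2z^m+z^{m+1}). \tag{4}$$

Let $B_{mk}$ be the coefficient of $z^k$ in $M(tX)z^m$, regarded as a power series in $t$. From (4) and $\langle v\rangle=0$,

$$B_{mk}-\delta_{mk}=O\big(t^{\max(2,|m-k|)}\big),\qquad B_{mm}=1+3m^2t^2+O(t^3). \tag{5}$$

The operator $X$ kills constants, and on the levels $m\ge1$ its matrix is $\operatorname{diag}(m)$ times a symmetric matrix. Hence $B_{mk}/m$ is symmetric for $m,k\ge1$.

Invariance of $\rho$ gives $\omega^{-m}I_m=\sum_{k\ge0}B_{mk}I_k$, with $I_0=1$. Also $1+s(1-z)=(1+s)(1-g_s(0)z)$. Expanding the logarithm in (3), we obtain

$$\sum_{k\ge1}H_{mk}I_k=b_m,\qquad \Omega=\langle\ln(1+tv)\rangle-\sum_{m\ge1}b_mI_m, \tag{6}$$

where

$$H_{mk}=\frac{\omega^{-m}\delta_{mk}-B_{mk}}m=H_{km},\qquad b_m=\frac{B_{m0}}m .$$

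For the true averages, these equations have the following meaning. If the series in any one of them is cut before order $t^N$, only finitely many harmonics remain, and the error is $O(\tau^N)$ uniformly in $\mu$. Indeed, $g_s$ preserves the unit circle for imaginary $s$. The Taylor remainder of $f(g_s(z))$, for a polynomial $f$, is thus at most $|s|^N\max_{|z|=1}|X^Nf|/N!$. The logarithm is covered as well, since its $s$-derivative is $1-g_s(z)$.

Put $d_m=1/(\omega^{-m}-1)$ and iterate

$$I_m=d_m\sum_{k\ge0}(B_{mk}-\delta_{mk})I_k . \tag{7}$$

This defines the *standard series* of $I_m$, which starts at order $t^m$ or later, and that of $\Omega$:

$$\Omega\sim\sum_{n\ge2}c_n(\omega)t^n,\qquad l^{-1}\sim\sum_{n\ge2}\gamma_n(\mu)\tau^n,\qquad \gamma_n=\operatorname{Re}\big[(-i)^nc_n\big]. \tag{8}$$

For example, $c_2=-1/2$, $c_3=\kappa_3/3$ and $c_4=-\langle v^4\rangle/4-d_1-d_2/2$. All coefficients of $\Omega$ and $I_m$ are rational functions of $\omega$ with real coefficients. Each $d_m$ comes with a factor $O(t^2)$, so poles in the coefficient of $t^n$ have order at most $n/2$.

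The true harmonics satisfy $|I_m|\le1$, and each iteration of (7) gains a factor $\tau^2$. Any given order involves only finitely many $d_m$, and these are analytic near $\mu_0$ if $\mu_0/\pi$ is irrational. Then (8) holds to that order uniformly in a neighbourhood of $\mu_0$. Every irrational point is therefore regular.

### B. The band center

Near a rational point we set

$$\mu=\mu_0+x\tau^2,\qquad\text{that is,}\qquad \omega=\omega_0e^{yt^2},\quad y=2ix . \tag{9}$$

At a regular point, every coefficient of the resulting expansion of $l^{-1}$ in $\tau$ would be a polynomial in $x$. The *order* of an anomaly is the first power of $\tau$ at which this fails.

The case $\mu_0=\pi/2$ is known [1,5,6,12], and we include a short proof. The odd harmonics are $O(\tau^2)$, and for even $m\ge2$ Eq. (6) gives

$$(6m+4ix)I_m+(m-1)I_{m-2}+(m+1)I_{m+2}=O(\tau),$$

while $l^{-1}=\frac12\tau^2(1+\operatorname{Re}I_2)+O(\tau^3)$. Up to $O(\tau)$ we have $|I_2|\le1/|x|$, so a polynomial coefficient of $\tau^2$ would have to equal $1/2$.

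At $x=0$, however, the recursion gives successively $|I_m|\le1/3$, $|I_4|\le1/9$ and $\operatorname{Re}I_2\le-1/12+1/36<0$, again up to $O(\tau)$. Thus the band center is anomalous.

### C. The other rational energies

Let $\mu_0=\pi p/q$ with $q\ge3$. Call $m\geq1$ *resonant* if $q$ divides it, and put $\chi_m=1$ for resonant $m$ and $\chi_m=0$ otherwise. Substitute (9) and rescale:

$$\hat I_m=t^{\chi_m}I_m,\qquad \hat b_m=t^{-\chi_m}b_m,\qquad \hat H_{mk}=t^{-\chi_m-\chi_k}H_{mk}.$$

Distinct resonant levels are at least three apart. By (5), the system becomes

$$\hat H\hat I=\hat b,\qquad \hat H=\operatorname{diag}(\Lambda_m)+O(t),\qquad \Lambda_m=\begin{cases}-(y+3m),&q\mid m,\\ (\omega_0^{-m}-1)/m,&q\nmid m.\end{cases} \tag{10}$$

The entries are power series in $t$ with coefficients polynomial in $y$. Their order in $t$ tends to infinity with the distance from the diagonal.

Iterating $\hat I=\Lambda^{-1}[\hat b-(\hat H-\Lambda)\hat I]$ gives a unique formal solution, the *scaled series*. Its coefficients are rational in $y$, with poles only at $y=-3m$ for resonant $m$. For real $x$ we have $|y+3m|\ge3m$. The same iteration, applied to the bounded true harmonics, then shows that the scaled series is their asymptotic expansion, uniformly for bounded $x$.

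The two series are related as follows. Let $f$ be $\Omega$ or one of the $I_m$. Write its standard series at $\omega=\omega_0e^w$ as $\sum f_{n,j}t^nw^j$, and its scaled series as $\sum F_N(y)t^N$. Then the expansion of $F_N$ at $y=\infty$ is

$$F_N(y)=\sum_j f_{N-2j,\,j}\,y^j. \tag{11}$$

To see this, recall that $j\ge-n/2$. The substitution $w=yt^2$ therefore turns the standard series into a power series in $t$ whose coefficients are Laurent series in $1/y$. It solves (10), and the solution in this ring is unique.

We next show that a pole of the harmonics cannot cancel in $\Omega$. Fix a resonant $m$ and work in the ring $\mathcal A=\mathbb C[[y+3m,t]]$. Let a prime denote deletion of level $m$, and let $e$ be the $m$-th column of $\hat H$ without its diagonal entry. Then $e=O(t)$, and $\hat H'$ is invertible over $\mathcal A$. Define

$$h=\hat H_{mm}-e\cdot\hat H'^{-1}e=-(y+3m)+O(t),\qquad \beta=\hat b_m-e\cdot\hat H'^{-1}\hat b'.$$

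Eliminating the other levels and using the symmetry of $\hat H$, we get

$$\hat I_m=\frac\beta h,\qquad \hat I'=\hat H'^{-1}\Big(\hat b'-e\frac\beta h\Big),\qquad \Omega+\frac{\beta^2}h\in\mathcal A. \tag{12}$$

Since $(h,t)$ are formal coordinates, $\beta=\beta_0(t)+h\beta_1$ with $\beta_1\in\mathcal A$. Replacing $\beta$ by $\beta_0$ does not change the polar parts in (12).

If $\beta_0=0$, nothing has a pole at $y=-3m$, and we put $r_m=\infty$. Otherwise write $\beta_0=-a_mt^{r_m}+\dots$ with $a_m\neq0$. The first poles at $y=-3m$ are then

$$\frac{a_m\,t^{r_m-1}}{y+3m}\ \text{ in } I_m,\qquad \frac{a_m^2\,t^{2r_m}}{y+3m}\ \text{ in }\Omega. \tag{13}$$

In the other harmonics this pole appears no earlier than order $t^{r_m}$.

Put $\nu=1+\min_m r_m$. By (11) and (13), **$\nu$ is the lowest order at which the standard series of some harmonic has a pole at $\omega_0$**. At that order the poles occur only for the resonant $m$ attaining the minimum, and they equal $a_mt^\nu/w$. These $m$ satisfy $m\le\nu$, because the standard series of $I_m$ is $O(t^m)$.

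Suppose that $\nu<\infty$. The scaled coefficients of $\Omega$ are polynomials below order $2\nu-2$. By (11), the $c_n$ with $n\le2\nu-2$ are regular at $\omega_0$, and they supply all the polynomial parts up to that order. Consequently,

$$l^{-1}=\sum_{n=2}^{2\nu-2}\gamma_n(\mu)\tau^n+\Delta+O(\tau^{2\nu-1}),\qquad \Delta=(-1)^{\nu-1}\tau^{2\nu-2}\operatorname{Re}\sum_m\frac{a_m^2}{3m+2ix}, \tag{14}$$

where the sum runs over the minimizing $m$.

As a rational function of $x$, the anomalous term $\Delta$ has distinct poles $\pm3im/2$ with nonzero residues, so it is not a polynomial. Thus $\mu_0$ is anomalous whenever $\nu<\infty$. It remains to find $\nu$ and $a_m$ from the standard series.

### D. Non-Gaussian disorder

Put $z=tZ$ and $\Phi(\xi)=\ln\langle e^{\xi Z}\rangle=\sum C_m\xi^m/m!$, the averages being understood as standard series. The map (2) reads

$$Z_{n+1}=\omega\big[Z_n+v_n-t(2v_nZ_n+v_n^2)+O(t^2)\big].$$

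Invariance gives

$$\Phi(\xi/\omega)-\Phi(\xi)=K-t\xi\,(K''+K'^2+2K'\Phi')+O(t^2).$$

At order zero, $C_m=\kappa_md_m$. Inserting this on the right and using $1+2d_b=-i\cot b\mu$, we find

$$C_m=\frac{\kappa_m-tm(\kappa_{m+1}-iD_m)}{\omega^{-m}-1}+O(t^2),\qquad D_m=\sum_{b=2}^{m-1}\binom{m-1}{b-1}\kappa_b\kappa_{m+1-b}\cot b\mu. \tag{15}$$

Now $I_q/t^q$ equals $C_q$ plus a polynomial in $C_1,\dots,C_{q-1}$. The latter are regular at $\omega_0$ to the order shown, and $\omega^{-q}-1=-qw+O(w^2)$.

If $\kappa_q\ne0$, then $\nu=q$ and $a_q=-\kappa_q/q$. The anomaly is a Lorentzian:

$$\boxed{\;\Delta=(-1)^{q-1}\,\frac{3\kappa_q^2}{q}\,\frac{\tau^{2q-2}}{9q^2+4x^2}\;} \tag{16}$$

Equation (13) also gives the modulation of period $\pi/q$ reported in [1]:

$$\langle e^{-2iq\theta}\rangle=-\frac{\kappa_q(-i\tau)^{q-2}}{q(3q+2ix)}+O(\tau^{q-1}).$$

If $\kappa_q=0$ and $\kappa_{q+1}\ne0$, then $\nu=q+1$ and $a_q=\kappa_{q+1}-iD_q(\mu_0)$. This cannot vanish, because $D_q$ is real. Since $\nu<2q$, only $m=q$ contributes, and

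$$\boxed{\;\Delta=(-1)^q\,\tau^{2q}\operatorname{Re}\frac{\big(\kappa_{q+1}-iD_q(\mu_0)\big)^2}{3q+2ix}\;} \tag{17}$$

For the box distribution of width $W=\sqrt{12}\,\sigma$ used in [1], the odd cumulants vanish. The even ones are $\kappa_j=12^{j/2}\mathsf B_j/j\ne0$, where $\mathsf B_j$ are the Bernoulli numbers. Thus (16) covers every even $q\geq4$ and (17) every odd $q\geq3$. For example, at $E=\pm\sqrt2$ one gets $\Delta=-W^6/1843200$. The same two formulas cover $v=\pm1$, for which $K=\ln\cosh\xi$.

Finally, take any non-Gaussian $v$, and suppose that $\kappa_m=0$ for all multiples $m$ of $q$. Then $\sum_{j=0}^{q-1}K(\omega_0^j\xi)=0$ near the origin, so that

$$\prod_{j=0}^{q-1}M(\omega_0^j\xi)=1$$

throughout the complex plane. The entire function $M$ then has no zeros. Its order is at most two, since $v$ is sub-Gaussian. By Hadamard's factorization theorem $K$ is quadratic, and $v$ is Gaussian, a contradiction.

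Hence $\kappa_m\neq0$ for some multiple $m$ of $q$. By (15), $C_m$ has a pole at order zero, and so does one of $I_1/t,\dots,I_m/t^m$. Therefore $\nu\le m$, and $\mu_0$ is anomalous.

### E. Gaussian disorder

Since $Xe^{\xi z}=\xi(1-\partial_\xi)^2e^{\xi z}$, the standard series of $G(\xi)=\langle e^{\xi z}\rangle$ obeys

$$G(\xi/\omega)=\exp\Big\{\tfrac12t^2\big[\xi(1-\partial_\xi)^2\big]^2\Big\}G(\xi).$$

Put $\hbar=t^2$, $\eta=\hbar\xi$ and $G=e^{S/\hbar}$. The equation says that $S(\eta/\omega)$ is obtained from $S(\eta)$ by the time-one flow of

$$\partial_sS=\tfrac12\big[\eta(1-S'-\hbar\partial_\eta)^2\big]^2\,1=\tfrac12\eta^2(1-S')^4+O(\hbar). \tag{18}$$

We seek $S$ as a power series in $\eta,\hbar$, divisible by $\eta$ and starting at total degree two. A term of degree $d$ contributes to the right side of (18) only in degrees greater than $d$. The equation can thus be solved degree by degree, the coefficient of $\eta^m\hbar^j$ requiring a division by $\omega^{-m}-1$. By uniqueness, this reproduces the standard series.

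The first coefficient that can be singular at $\omega_0$ is that of $\eta^q\hbar^0$, which we call $s_q$. It contributes $q!\,s_qt^{2q-2}$ to $I_q$. So $\nu=2q-2$, provided that $s_q$ does have a pole.

At $\hbar=0$, Eq. (18) is a Hamilton–Jacobi equation. Set $\eta=\alpha_+^2$, $S'=\alpha_-/\alpha_+$ and $\varphi=\alpha_+-\alpha_-$. Its characteristics are $\dot\alpha_\pm=\varphi^3$, along which $\varphi$ is constant. With $\lambda=e^{i\mu}$, the formal curve $\alpha_-=\alpha_+S'(\alpha_+^2)$ is therefore invariant under

$$\alpha_\pm\mapsto\lambda^{\pm1}(\alpha_\pm+\varphi^3).$$

For irrational $\mu/\pi$, parametrize this curve by odd series, with $\alpha_+=\zeta+O(\zeta^3)$, so that the map acts as $\zeta\mapsto\lambda\zeta$. Then $\varphi(\zeta/\lambda)=\alpha_+/\lambda-\lambda\alpha_-$, and it follows that

$$\varphi(\lambda\zeta)+\varphi(\zeta/\lambda)-E\varphi(\zeta)=2i\sin\mu\,\varphi(\zeta)^3,\qquad \alpha_-=\frac{\varphi(\zeta)/\lambda-\varphi(\zeta/\lambda)}{\lambda-1/\lambda}. \tag{19}$$

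Writing $\varphi=\sum_k(-\frac i2\sin\mu)^{k-1}f_k\zeta^{2k-1}$, we obtain

$$f_1=1,\qquad f_k=\frac{T_k}{\sin k\mu\,\sin(k-1)\mu},\qquad T_k=\sum_{\substack{a+b+c=k+1\\ a,b,c\ge1}}f_af_bf_c . \tag{20}$$

The first coefficient that can be singular at $\mu_0$ is $f_q$, whose denominator is $-\frac i2qw\sin\mu_0+O(w^2)$.

Up to regular terms, $qs_q$ is the coefficient of $\zeta^{2q-1}$ in $\alpha_-$. Since $\lambda^{2q}=1$ at $\mu_0$, Eq. (19) shows that its pole is opposite to that of the corresponding coefficient of $\varphi$. Hence

$$a_q=-\frac{(q-1)!}{q}\Big(-\frac i2\sin\mu_0\Big)^{q-2}T_q(\mu_0). \tag{21}$$

For $\mu_0=\pi/q$, all the sines in (20) with $2\le k<q$ are positive, so $T_q>0$. Moreover, $s_q$ is a rational function of $\omega$ with rational coefficients. The numbers $a_q$ at the different primitive $q$-th roots of unity are therefore Galois conjugates, and

$$a_q\ne0\quad\text{for every }p. \tag{22}$$

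Equation (14) now gives

$$\boxed{\;\Delta=(-1)^{q-1}\,3q\,|a_q|^2\,\frac{\tau^{4q-6}}{9q^2+4x^2}\;} \tag{23}$$

This completes the proof of statements 1 and 2.

The case $q=3$ provides a check. Equation (21) gives $a_3=i/\sin2\mu_0$, while the independent calculation (15) gives $a_3=-2i\cot2\mu_0$. They agree, since $\cos2\mu_0=-1/2$. At $E=\pm1$ the Gaussian anomaly is $\Delta=4\sigma^6/729$.

## III. High orders

At an irrational energy every term of (8) is finite, but the nearby anomalies control the growth of the coefficients. We show that for every distribution considered here, and for almost every $\mu$,

$$\boxed{\;\limsup_{n\to\infty}\frac{\ln|\gamma_n(\mu)|}{n\ln n}=\frac32\;} \tag{24}$$

The use of potential theory to prove divergence for typical parameters is familiar from small-divisor problems [13].

### A. The upper bound

Expand every factor $B-1$ in (6) and (7) in powers of $X$. Apart from the contribution of $\langle\ln(1+tv)\rangle$, a term of $c_n$ corresponds to a closed walk from level $0$, with $n$ steps equal to $0$ or $\pm1$, cut into segments of length at least two. There are at most $6^n$ such objects.

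The walk stays at levels at most $n/2$, so each step has weight at most $n$ by (4). A segment of length $j$ carries the factor $\langle v^j\rangle/j!$, which is bounded by $C^j$. There are at most $n/2$ factors $d_m$. Thus, for complex $\omega$ and some $C\geq1$,

$$|c_n(\omega)|\le(Cn)^n\Big(1+\max_{m\le n/2}|d_m|\Big)^{n/2}. \tag{25}$$

By the Borel–Cantelli lemma, for almost every $\mu$ one has $d_m=O(m^{1+\varepsilon})$ for every $\varepsilon>0$. This bounds the left side of (24) by $3/2$.

### B. The size of the anomalies

Given a constant $C_0$, call $\pi p/q$ *good* if three conditions hold: $\nu\le2q-2$; only $m=q$ occurs in (14); and $a_q^2$ is real with $|a_q|\ge q^{-C_0q}$. We need many good points.

For non-Gaussian $v$, the function $M$ has zeros. Let $\xi_1,\dots,\xi_d$ be those of least modulus $R_0$, with multiplicities $k_i$. They are the nearest poles of $K'=M'/M$, so

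$$\frac{\kappa_q}{(q-1)!}=-\sum_ik_i\xi_i^{-q}+O(R_1^{-q}),\qquad R_1>R_0 .$$

The Vandermonde matrix of the $\xi_i^{-1}$ is invertible. The sum therefore has modulus at least $cR_0^{-q}$ for one out of any $d$ consecutive values of $q$. Hence the set $\mathcal Q=\{q\geq3:|\kappa_q|\ge q\}$ has bounded gaps. By Section II D, all fractions with $q\in\mathcal Q$ are good.

For Gaussian $v$, let $\mathcal Q$ contain all $q\ge3$. By (20), $T_q$ is a sum of at most $C^q$ products, each of $2q-4$ inverse sines. For $0<k<q$ the number $q/(2\sin k\mu_0)$ is an algebraic integer, because $\prod_{k=1}^{q-1}(1-\omega_0^k)=q$.

By (21) and (22), $q^{2q}a_q$ is then a nonzero algebraic integer. Its conjugates have modulus at most $q^{6q}$ for large $q$, and their product has modulus at least one. The proportion of $p$ that are not good is therefore at most $6/(C_0+4)$.

In both cases let $\mathcal F_Q$ be the set of points $\pi p/q\in(0,\pi)$ with $q\in\mathcal Q\cap[Q,2Q]$. Euler's function satisfies $\sum_{q\le2Q}q/\phi(q)=O(Q)$, so the Cauchy–Schwarz inequality gives $\#\mathcal F_Q\ge cQ^2$.

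The number of reduced fractions $p/q$ in an interval of length $\ell$ is $\ell\phi(q)$, up to an error of the order of the number of divisors of $q$. These errors sum to $O(Q\ln Q)$, so $\mathcal F_Q$ becomes equidistributed as $Q\to\infty$.

### C. The lower bound

Suppose that (24) fails. Then there are $\varepsilon>0$, $n_0$ and a set $\mathcal E\subset(0,\pi)$ of positive measure on which

$$\ln|\gamma_n|\le(3/2-\varepsilon)\,n\ln n\qquad\text{for all }n\ge n_0 . \tag{26}$$

Fix $C_0$ with $6/(C_0+4)<|\mathcal E|/2\pi$, and then a large integer $L$. To each $\mu_0\in\mathcal F_Q$ attach

$$j=2Lq,\qquad n=2\nu-2+2j,\qquad R=\frac1{qn},\qquad J=\Big[\mu_0-\frac R2,\ \mu_0+\frac R2\Big].$$

Then $4Lq\le n\le(4L+4)q$. The intervals $J$ are disjoint and have length at least $c_L/Q^2$.

Approximate $\mathcal E$ by a finite union of intervals, up to a set of measure $\delta$. By equidistribution, the proportion of the $J$ lying in this union tends to at least $(|\mathcal E|-\delta)/\pi$. At most $2\delta Q^2/c_L$ of them are less than half filled by $\mathcal E$. Taking $\delta$ small, we find for every large $Q$ a good point $\mu_0$ such that $\mathcal E$ fills at least half of $J$.

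At this point, (11) and (13) show that $c_n$ has a pole of order exactly $j$, with leading term

$$a_q^2(-3q)^{j-1}w^{-j},\qquad w=-2i(\mu-\mu_0).$$

Since $n$ is even, $\gamma_n=\pm\frac12[c_n(e^{-2i\mu})+c_n(e^{2i\mu})]$, which is meromorphic in $\mu$. The leading pole survives in $\gamma_n$, because $j$ is even and $a_q^2$ is real.

The other poles lie at multiples of $\pi/m$ with $m\le n/2$, hence at distance at least $2\pi R$ from $\mu_0$. So $f(\zeta)=\zeta^j\gamma_n(\mu_0+R\zeta)$ is analytic for $|\zeta|\le1$, and

$$|f(0)|=|a_q|^2(3q)^{j-1}(qn/2)^j\ge q^{(6L-2C_0)q-1}.$$

On $|\zeta|=1$, every $m\mu$ with $1\le m\le n/2$ has imaginary part of modulus less than one and lies at distance at least $1/n$ from $\pi\mathbb Z$. By (25) and the maximum principle, $|f|\le\mathcal M=(C'n)^{3n/2}$ in the disc, with $C'\geq1$. The function $U=\ln(\mathcal M/|f|)$ is thus nonnegative, and for large $Q$

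$$U(0)\le(2C_0+7)\,q\ln q\le\frac{2C_0+7}{4L}\,n\ln n. \tag{27}$$

There is an absolute constant $A$ such that

$$\int_{-1/2}^{1/2}U(\zeta)\,d\zeta\le A\,U(0).$$

Indeed, $U$ is a nonnegative harmonic function plus a sum of Green functions $\ln|(1-\bar\zeta_i\zeta)/(\zeta-\zeta_i)|$, one for each zero of $f$. Harnack's inequality gives the bound for the harmonic part and for the terms with $|\zeta_i|>3/4$. Each remaining term has a uniformly bounded integral and is at least $\ln(4/3)$ at the origin.

Since $\mathcal E$ fills half of $J$, it contains a point at which $U\le2AU(0)$. There, by (27),

$$\ln|\gamma_n|\ge\ln|f|\ge\Big(\frac32-\frac{A(2C_0+7)}{2L}\Big)n\ln n .$$

For $L$ and then $Q$ large enough, this contradicts (26). Equation (24) is proved.

## IV. Concluding remarks

The band-center correction studied in [1] is the first of an infinite family, with one member at each rational energy. For $q\ge3$ the anomaly occupies an energy window of width $O(\sigma^2)$. Because the harmonic equations (6) are symmetric, its amplitude is the square of the resonant amplitude of the invariant measure. The two effects therefore always occur together. Generically the amplitude is the squared $q$-th cumulant of the disorder, and $l^{-1}$ has a peak for odd $q$ and a dip for even $q$.

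Formulas (16) and (17) require only that all moments be finite. The sub-Gaussian assumption was used for the general existence of the anomalies and for (24). For a non-Gaussian distribution with $\kappa_q=\kappa_{q+1}=0$, we have proved that the anomaly exists but have only bounded its order. Whether the series (8) diverges at every irrational energy, and not just at almost every one, remains open.
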